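\documentclass[aps,pra,reprint,amsmath,amssymb]{revtex4-1}

\begin{document}

\title{Thermodynamic determination of first and second sound in a Bose gas above and below the transition to Bose-Einstein condensation}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We show how both hydrodynamic sound velocities of a Bose gas can be obtained from the equilibrium isotherms of a trapped cloud. The isotherms fix the entropy density $s$ of the uniform gas. We prove that, in Landau's quasiparticle description, the entropy in turn confines the normal density $\rho_n$: the ratio $\rho_nk_BT/[\hbar^2(s/k_B)^{5/3}]$ lies between two universal constants, $K_-\approx1.425$ and $K_+\approx2.184$. The lower bound holds for every excitation spectrum, the upper bound for every spectrum between linear and quadratic, and both are optimal. If compression lowers $s$, first sound is thereby fixed to within $11\%$ without knowing the spectrum. Second sound is also bounded from both sides. Exact formulas are given for temperature-independent increasing spectra and for the Beliaev theory of the dilute gas.
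\end{abstract}

\maketitle

\section{Introduction}

In an ordinary fluid the velocity of sound follows from the equation of state. A superfluid carries two sound modes \cite{Tisza1938,Landau1941}, and their velocities involve one more quantity, the normal density $\rho_n$. It is defined by the response of the fluid to moving walls, and it does not appear in the thermodynamics of the fluid at rest.

In atomic gases, sound was first followed in elongated condensates \cite{Andrews1997,Meppelink2009}. Both modes have since been observed in Fermi gases and molecular condensates \cite{Sidorenkov2013,Hoffmann2021}, and in uniform Bose gases in two \cite{Christodoulou2021} and three \cite{Hilker2022} dimensions. All these experiments excite a wave and follow its motion.

Fritsch \textit{et al.} \cite{Fritsch2018} introduced a method that needs no wave. They measured the global pressure parameter \cite{RomeroRochin2005} of a trapped cloud and took its derivative with respect to the atom number as a squared sound velocity. The outcome is a single, isothermal, trap-averaged velocity. They pointed out that the entropy, which first sound requires, was not available to them.

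The entropy can be extracted from \textit{in situ} density profiles \cite{Ho2010}, but this still leaves $\rho_n$ undetermined. So far $\rho_n$ has been computed from a specified excitation spectrum \cite{LeeYang1959,Verney2015,Hilker2022} or inferred from sound itself \cite{Sidorenkov2013,Christodoulou2021}, and it could be measured by rotating the gas \cite{Ho2010}. Thermodynamic stability at rest says only that $\rho_n$ lies between zero and the total density \cite{Andreev2003}, and Leggett's bound \cite{Leggett1970} is trivial in a uniform fluid. The closest precedent for our work is Tisza's postulate that $\rho_n$ is proportional to the entropy \cite{Tisza1947}, which holds in the ideal condensed gas and fails for phonons.

Here we prove optimal two-sided bounds on $\rho_n$ in terms of the entropy, valid for an unknown spectrum that may depend on density and temperature. To our knowledge they give the first two-sided bounds on both sound velocities from the equation of state alone. We also show that data of the kind taken in Ref.~\cite{Fritsch2018} supply the required equation of state, and we treat two cases in which $\rho_n$ is determined exactly. The work is analytical and reports no new measurement.

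\section{Theoretical Background}

We collect here the standard results that will be used, with $\hbar=k_B=1$. A uniform gas of atoms of mass $m$ has pressure $P(\mu,T)$, number density $n=\partial_\mu P$, entropy density $s=\partial_TP$ and mass density $\rho=mn$. As in Ref.~\cite{Hilker2022}, it is convenient to describe it by two velocities and a pure number,
\begin{gather}
c_T^2=\Big(\frac{\partial P}{\partial\rho}\Big)_T,\qquad
b^2=\frac{s^2}{\rho\,(\partial s/\partial T)_n},\nonumber\\
J=\frac1s\Big(\frac{\partial P}{\partial T}\Big)_n
=1-\Big(\frac{\partial\ln s}{\partial\ln n}\Big)_T .
\label{thermo}
\end{gather}
The adiabatic velocity is given by $c_S^2=c_T^2+J^2b^2$. With $\xi=\rho/\rho_n\ge1$, Landau's equation for the sound velocities $c_1\ge c_2$ reads \cite{Landau1941,Pitaevskii2015}
\begin{equation}
c^4-\left[c_S^2+b^2(\xi-1)\right]c^2+c_T^2b^2(\xi-1)=0 .
\label{quartic}
\end{equation}
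Its roots $c_1^2$ and $c_2^2$ are the eigenvalues of
\begin{equation}
M(\xi)=\begin{pmatrix}c_T^2&Jbc_T\\ Jbc_T&b^2(\xi+J^2-1)\end{pmatrix},
\label{matrix}
\end{equation}
so both are nondecreasing in $\xi$. In the normal phase $\xi=1$ and $c_1=c_S$. In the superfluid phase, with $\xi$ unknown, one can conclude only that $c_S\le c_1<\infty$ and $0\le c_2\le c_T$.

We describe the superfluid phase by one isotropic branch of bosonic quasiparticles of energy $E(p)$. With $f(x)=1/(e^x-1)$ evaluated at $x=E(p)/T$, Landau's formulas are
\begin{align}
s&=\int\frac{d^3p}{(2\pi)^3}\left[(1+f)\ln(1+f)-f\ln f\right],\label{s}\\
\rho_n&=\frac1{3T}\int\frac{d^3p}{(2\pi)^3}\,p^2f(1+f).\label{rho}
\end{align}
These two equations are our physical assumption. The spectrum may depend on $n$ and $T$ in any way, as is customary for helium \cite{Bendt1959}. For the dilute gas, equations~(\ref{s}) and (\ref{rho}) have been derived with controlled errors \cite{Capogrosso2010}. They are not reliable in the fluctuation region around the critical temperature $T_c$, whose relative width is of order $an^{1/3}$ for scattering length $a$.

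We call a spectrum \emph{gas-like} if
\begin{equation}
\frac{E(p)}{p}\ \text{is nondecreasing},\quad
\frac{E(p)}{p^2}\ \text{is nonincreasing}.
\label{gaslike}
\end{equation}
This allows any spectrum whose logarithmic slope stays between $1$ and $2$. It includes phonons, free particles of any effective mass, and the Bogoliubov spectrum at any coupling.

In a harmonic potential $U(\mathbf r)$ the global volume and pressure parameters are \cite{RomeroRochin2005}
\begin{equation}
\mathcal V=\frac1{\omega_x\omega_y\omega_z},\qquad
\Pi=\frac{2}{3\mathcal V}\int U\,n\,d^3r ,
\end{equation}
and the velocity measured in Ref.~\cite{Fritsch2018} is defined by $c_{1g}^2=(\mathcal V/m)(\partial\Pi/\partial N)_T$. We use the local density approximation, $n(\mathbf r)=n(\mu-U,T)$, which is exact in the thermodynamic limit \cite{ReyesAyala2016}. In terms of the fractional integral
\begin{equation}
I^\nu F(\mu)=\frac1{\Gamma(\nu)}\int_0^\infty U^{\nu-1}F(\mu-U)\,dU ,
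\end{equation}
integration over shells of constant $U$ gives
\begin{equation}
\frac N{\mathcal V}=\Big(\frac{2\pi}m\Big)^{3/2}I^{3/2}n,\qquad
\Pi=\Big(\frac{2\pi}m\Big)^{3/2}I^{5/2}n .
\label{lda}
\end{equation}
Hence $\mathcal V\,d\Pi=N\,d\mu$ along an isotherm, and
\begin{equation}
\frac1{c_{1g}^2}=\frac mN\frac{\partial N}{\partial\mu}
=\frac1N\int\frac{n}{c_T^2}\,d^3r .
\label{mean}
\end{equation}

The global velocity is thus an average of $c_T$, and it can be far from $c_1$. In a classical gas $c_{1g}^2=T/m$, while $c_1^2=5T/3m$. The slope $9.2(1)\times10^{-2}\,\mathrm{mm^2\,s^{-2}\,nK^{-1}}$ found for thermal $^{87}$Rb in Ref.~\cite{Fritsch2018} is indeed within $4\%$ of $k_B/m$. Below $T_c$, as $a\to0$, one has $c_{1g}\to0$ while $c_1^2\to5\zeta(5/2)T/[3\zeta(3/2)m]$ \cite{LeeYang1959}.

\section{Proposed experimental sequence}

The input is a family of isotherms $\Pi(N,T)$ in a fixed trap, each starting in the classical regime. There $N=\mathcal VT^3e^{\mu/T}$, which fixes the integration constant in equation~(\ref{mean}):
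\begin{equation}
\mu(N,T)=T\ln\frac{N}{\mathcal VT^3}
+\int_0^N\left(mc_{1g}^2-T\right)\frac{dN'}{N'} .
\label{mu}
\end{equation}

The trap average is then removed by Abel's inversion. By equation~(\ref{lda}), $\partial_\mu N=\mathcal V(2\pi/m)^{3/2}I^{1/2}n$. Applying $I^{1/2}$ and using $I^{1/2}I^{1/2}n=I^1n=P$, we find the pressure at the center of the cloud,
\begin{equation}
P=\frac{(m/2\pi)^{3/2}}{\sqrt\pi\,\mathcal V}
\int_0^N\frac{dN'}{\sqrt{\mu(N,T)-\mu(N',T)}} .
\label{abel}
\end{equation}
Using global thermodynamics in this reverse direction was suggested in Ref.~\cite{ReyesAyala2016}.

Equations~(\ref{mu}) and (\ref{abel}) give $P(\mu,T)$, and its derivatives give $n$, $s$, $c_T$, $b$ and $J$ for a uniform gas at the central density. If the cloud is normal, this already yields $c_1=c_S$. If it is condensed, the last step is to pass from $s$ to $\rho_n$ by the results below. Differentiation amplifies noise, so the isotherms must be more precise than a measurement of $c_{1g}$ requires. An equation of state from density profiles or from a box trap serves equally well.

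\section{Results}

Our main result is the pair of inequalities
\begin{equation}
K_-\,\frac{s^{5/3}}{T}\ \le\ \rho_n\ \le\ K_+\,\frac{s^{5/3}}{T}.
\label{main}
\end{equation}
\emph{Given equations~(\ref{s}) and (\ref{rho}), the first holds for every spectrum of finite entropy and the second for every gas-like spectrum. Both constants are optimal}, and they are
\begin{align}
K_-&=\frac15\left[\int_0^\infty
\frac{x^{5/2}\tanh^{3/2}(x/2)}{24\pi^2\sinh^2(x/2)}\,dx\right]^{-2/3}
\!\approx1.425,\label{Km}\\
K_+&=\frac{2\pi\,\zeta(3/2)}{\left[\frac52\zeta(5/2)\right]^{5/3}}\approx2.184 .
\label{Kp}
\end{align}
Neither the atomic mass nor the interaction strength appears.

To prove equation~(\ref{main}), let $q(E)$ be the radius of the ball whose volume equals that of the set of momenta with energy below $E$. For an increasing spectrum, $q$ is the inverse function of $E(p)$. The entropy of a mode of energy $E$ equals $\int_{E/T}^\infty x|f'|\,dx$, and $f(1+f)=\int_{E/T}^\infty f''\,dx$. We insert these in equations~(\ref{s}) and (\ref{rho}) and exchange the integrations. Among sets of given volume, the centered ball has the smallest integral of $p^2$ \cite{LiebLoss}. Therefore
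\begin{align}
s&=\frac1{6\pi^2}\int_0^\infty q(Tx)^3\,x|f'(x)|\,dx,\label{sq}\\
\rho_n\ge\rho_*&\equiv\frac1{30\pi^2T}\int_0^\infty q(Tx)^5f''(x)\,dx,\label{rq}
\end{align}
with $\rho_n=\rho_*$ for an increasing spectrum.

We now define
\begin{gather}
u(x)=\frac{q(Tx)^2}{2mTx},\qquad h(x)=\frac{f''}{|f'|}=\coth\frac x2,\nonumber\\
w(x)=\frac{x^{5/2}}{4Z\sinh^2(x/2)},\qquad Z=\Gamma(7/2)\,\zeta(5/2).
\end{gather}
The series $|f'|=\sum_{l\ge1}le^{-lx}$ shows that $w$ is a probability density on $x>0$. Writing $\langle\cdot\rangle$ for its averages, the same series gives $\bar h\equiv\langle h\rangle=\zeta(3/2)/\zeta(5/2)=1.947\ldots$. Equations~(\ref{sq}) and (\ref{rq}) become
\begin{equation}
s=s_0\langle u^{3/2}\rangle,\qquad
\rho_*=\rho_0\,\langle hu^{5/2}\rangle/\bar h .
\label{scaled}
\end{equation}
Here $s_0=\frac52\zeta(5/2)/\lambda^3$ and $\rho_0=m\zeta(3/2)/\lambda^3$ are the values for the ideal condensed gas, with $\lambda^2=2\pi/mT$. They satisfy $T\rho_0=K_+s_0^{5/3}$.

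The lower bound follows from H\"older's inequality,
\begin{equation}
\langle u^{3/2}\rangle\le\langle hu^{5/2}\rangle^{3/5}\langle h^{-3/2}\rangle^{2/5}.
\end{equation}
It gives $K_-=K_+/(\bar h\langle h^{-3/2}\rangle^{2/3})$, which is equation~(\ref{Km}). Equality holds for $u\propto\tanh(x/2)$, that is, for $p^2\propto E\tanh(E/2T)$. Like Bogoliubov's, this spectrum is linear at small $p$ and quadratic at large $p$. To evaluate the constant, put $z=e^{-x}$ and expand $|f'|h^{-3/2}=z(1-z)(1-z^2)^{-3/2}$:
\begin{multline}
\zeta(5/2)\langle h^{-3/2}\rangle=\sum_{k\ge0}\frac{(2k+1)!!}{(2k)!!}\\
\times\left[(2k+1)^{-7/2}-(2k+2)^{-7/2}\right]\approx0.9368 .
\end{multline}
Thus $K_+/K_-\approx1.533$.

For the upper bound, note that condition~(\ref{gaslike}) makes $\rho_n=\rho_*$, with $u$ nondecreasing and $u/x$ nonincreasing. We must show that
\begin{equation}
\langle hu^{5/2}\rangle/\bar h\le\langle u^{3/2}\rangle^{5/3}.
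\label{reverse}
\end{equation}
Both sides scale alike, so we may normalize $u(3)=1$. Since $1+\frac53(X-1)\le X^{5/3}$ for $X\ge0$, it is enough to prove
\begin{equation}
\Lambda\equiv\langle h(u^{5/2}-1)\rangle/\bar h-\tfrac53\langle u^{3/2}-1\rangle\le0 .
\end{equation}

We use the following standard rule twice. If $F$ has zero integral and changes sign once, from positive to negative at $x_0$, and if $G$ is nonincreasing, then
\begin{equation}
\int FG=\int F\,[G-G(x_0)]\ge0 .
\label{rule}
\end{equation}

Let $y(t)=\inf\{x:u(x)>t\}$, which may be $0$ or $\infty$. For $\gamma\ge1$ we have $u(\gamma x)\le\gamma u(x)$ and hence $y(\gamma t)\ge\gamma y(t)$, so $y(t)/t$ is nondecreasing. The normalization gives $y(t)\ge3t$ for $t\ge1$. It also gives $u(x)\ge x/3$ for $x\le3$, so $y(t)\le3t$ for $t<1$. Decomposing $u$ into its level sets, we obtain $\frac25\Lambda=\Lambda_>-\Lambda_<$, where
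\begin{align}
\Lambda_>&=\int_1^\infty dt\,t^{1/2}\int_{y(t)}^\infty
\Big(\frac{th}{\bar h}-1\Big)w\,dx,\\
\Lambda_<&=\int_0^1dt\,t^{1/2}\int_0^{y(t)}
\Big(\frac{th}{\bar h}-1\Big)w\,dx .
\end{align}

In $\Lambda_<$ we have $t\ge y/3$, $h\ge2/x$ and $\bar h<2$, so $th/\bar h\ge y/(3x)$. The function $F=[y/(3x)-1]x^{1/2}$ has zero integral over $(0,y)$, and $G=w/x^{1/2}$ is decreasing. By equation~(\ref{rule}) every inner integral is nonnegative, and $\Lambda_<\ge0$.

In $\Lambda_>$ we have $x\ge3$, so $h/\bar h\le\coth(3/2)/\bar h<0.57<78/131$. With $W(y)=\int_y^\infty w\,dx$, this gives $\Lambda_>\le-\int_1^\infty FG\,dt$, where now
\begin{equation}
F=\Big(1-\frac{78\,t}{131}\Big)t^3e^{-3t},\qquad
G=\frac{e^{3t}\,W(y(t))}{t^{5/2}} .
\end{equation}
The integrals of $t^3e^{-3t}$ and $t^4e^{-3t}$ over $(1,\infty)$ are $78e^{-3}/81$ and $131e^{-3}/81$, so $F$ has zero integral. Setting $v=y(t)/t$, we can write
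\begin{equation}
G=\frac{v^{5/2}e^{-(v-3)t}}{Z}\int_0^\infty
\frac{(1+x/y)^{5/2}e^{-x}}{(1-e^{-y-x})^2}\,dx ,
\end{equation}
with $G=0$ once $y=\infty$. The integral decreases with $y$. For $v\ge3$ and $t\ge1$ the prefactor is nonincreasing in both $v$ and $t$. As $y$ and $v$ are nondecreasing in $t$, $G$ is nonincreasing, and equation~(\ref{rule}) gives $\Lambda_>\le0$. This completes the proof of equation~(\ref{main}).

To see that the whole interval is needed, take $u=\kappa\tanh^\theta(x/2)$ with $0\le\theta\le1$. These spectra are gas-like, and $T\rho_n/s^{5/3}$ moves continuously from $K_+$ at $\theta=0$ to $K_-$ at $\theta=1$. For each $\theta$, the factor $\kappa(n,T)$ can be chosen to reproduce any given $s(n,T)$. Under our assumptions, even the complete equation of state cannot narrow equation~(\ref{main}), apart from the requirement $\rho_n\le\rho$. The upper bound also needs some condition on the spectrum: moving the low-energy states to a roton-like shell of the same volume at large momentum leaves $s$ unchanged and raises $\rho_n$ without limit.

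The sound velocities now follow from the monotonicity of equation~(\ref{matrix}). For $i=1,2$,
\begin{gather}
c_i(\xi_-)\le c_i\le c_i(\xi_+),\label{sound}\\
\xi_-=\max\Big(1,\frac{\rho T}{K_+s^{5/3}}\Big),\qquad
\xi_+=\frac{\rho T}{K_-s^{5/3}},\nonumber
\end{gather}
where $c_i(\xi)$ solves equation~(\ref{quartic}). The end points contain only the equation of state. The upper limits hold for every spectrum and the lower limits for every gas-like one.

Suppose that compression at fixed $T$ does not raise $s$, so that $J\ge1$. This holds whenever the excitation energies grow with density, and it can be checked from the data. Every entry of $M(\xi)/\xi$ is then nonnegative and nonincreasing in $\xi$, and so is its largest eigenvalue $c_1^2/\xi$. Consequently
\begin{equation}
\frac{c_1(\xi_+)}{c_1(\xi_-)}\le\Big(\frac{K_+}{K_-}\Big)^{1/2}<1.24 .
\end{equation}
The harmonic mean of the two end points differs from $c_1$ by a fraction less than $0.24/2.24$, that is, \emph{by less than $11\%$}. Measurement errors add to this figure. By comparison, $c_1/c_{1g}$ is unbounded.

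For second sound, $c_2=bc_T\sqrt{\xi-1}/c_1$ implies
\begin{equation}
\frac{c_2(\xi_+)}{c_2(\xi_-)}\le\Big(\frac{\xi_+-1}{\xi_--1}\Big)^{1/2}.
\end{equation}
The accuracy is again $11\%$ when the normal fraction tends to zero, and it deteriorates toward $T_c$. As a check, phonons have $T\rho_n/s^{5/3}=(45/2\pi^2)^{2/3}\approx1.732$. Given only their equation of state, equation~(\ref{sound}) yields $0.514\le c_2/c_1\le0.637$ as $T\to0$, which contains Landau's value $1/\sqrt3\approx0.577$.

The bounds tighten if we also know that $E(p)\ge p^2/2m$, as for the Bogoliubov spectrum. Then $u\le1$ and $s\le s_0$. At each $x$, the minimum of $hu^{5/2}-\frac53\kappa u^{3/2}$ over $0\le u\le1$ is attained at $u_\kappa=\min[1,\kappa\tanh(x/2)]$. Averaging, with $\kappa$ matched to the entropy, gives the optimal bound
\begin{equation}
\rho_n\ge\rho_0\,\frac{\langle hu_\kappa^{5/2}\rangle}{\bar h},\qquad
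\langle u_\kappa^{3/2}\rangle=\frac{s}{s_0}.
\end{equation}
As $s\to s_0$ we have $\kappa\to\infty$, and both bounds on $\rho_n$ tend to $\rho_0$. In the weak-coupling limit at fixed $0<T/T_c<1$, the relative uncertainty of both velocities therefore vanishes.

We turn to the two cases in which $\rho_n$ is determined exactly. In the first, the spectrum at the given density does not change over a range of temperatures $[T_0,T]$ with $0<T_0<T$, as is usually assumed far below $T_c$. For temperatures $T_j$ in this range, let
\begin{equation}
k_j(E)=\frac{E}{T_j^2}\left|f'(E/T_j)\right|,\qquad
R(E)=\frac{f''(E/T)}{T^2}.
\end{equation}
Then $6\pi^2s(T_j)=\int q^3k_j\,dE$ and $30\pi^2\rho_*=\int q^5R\,dE$. For finitely many real coefficients $\alpha_j$, set $Q=\sum_j\alpha_jk_j/R$ and $Q_+=\max(Q,0)$. Young's inequality $\frac15q^5\ge\frac13q^3Q-\frac2{15}Q_+^{5/2}$ gives
\begin{equation}
\rho_*\ge\frac13\sum_j\alpha_j\,s(T_j)
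-\frac1{45\pi^2}\int_0^\infty Q_+^{5/2}R\,dE .
\label{dual}
\end{equation}
\emph{If $\rho_*$ is finite and the $T_j$ are drawn from an infinite set, the supremum of the right side equals $\rho_*$.} For every increasing spectrum this supremum is $\rho_n$, and it fixes $c_1$ and $c_2$.

To prove the claim, observe that the right side is the integral of $(\frac13q^3Q-\frac2{15}Q_+^{5/2})R/6\pi^2$. This is continuous in $Q\in L^{5/2}(R\,dE)$ and equals $\rho_*$ at $Q=q^2$. It is thus enough to show that the $k_j/R$ span a dense subspace. Let $\phi\in L^{5/3}(R\,dE)$ satisfy $\int\phi k_j\,dE=0$ for all $j$, and put $L(\beta)=\int\phi Ee^{-\beta E}dE$. H\"older's inequality and $1/f''\le x^3e^x$ give
\begin{equation}
|L(\beta)|\le C\left[\operatorname{Re}\beta-3/(5T)\right]^{-16/5}
\label{decay}
\end{equation}
for $\operatorname{Re}\beta>3/(5T)$. The sum $\Sigma(\beta)=\sum_{l\ge1}lL(l\beta)$ is therefore analytic in this half plane. It vanishes at all the points $1/T_j$, which accumulate there, so it vanishes identically. With the M\"obius function $\mu_{\rm M}$ we have $L(\beta)=\sum_l\mu_{\rm M}(l)\,l\,\Sigma(l\beta)=0$, the double series converging absolutely by equation~(\ref{decay}). Uniqueness of the Laplace transform gives $\phi=0$, as required.

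That thermal data determine a Bose density of states goes back to Lifshitz \cite{Lifshitz1954}, and the use of M\"obius inversion is due to Chen \cite{Chen1990}. That inversion is unstable, and we claim no rate of convergence. The advantage of equation~(\ref{dual}) is that every finite set of data gives a valid bound. If the entropies have errors of at most $\delta_j$, one simply subtracts $\frac13\sum_j|\alpha_j|\delta_j$.

The second case is the dilute gas with coupling $g=4\pi a/m$, in the finite-temperature Beliaev theory of Ref.~\cite{Capogrosso2010}. With $\epsilon=p^2/2m$ and $\Delta=2gn-\mu$, that theory gives $E=\sqrt{\epsilon(\epsilon+2\Delta)}$, equation~(\ref{rho}) for $\rho_n$, and
\begin{equation}
n=A(\Delta)+\int\frac{d^3p}{(2\pi)^3}\,\frac\epsilon E\,f(E/T),
\end{equation}
where $A$ depends on $\Delta$ alone. At fixed $\Delta$ we have $T\partial_Tf=(E/T)f(1+f)$. The factor $E$ cancels, and comparison with equation~(\ref{rho}) gives $T(\partial n/\partial T)_\Delta=3\rho_n/2m$. Since $d\mu=2g\,dn$ at fixed $\Delta$,
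\begin{equation}
\rho_n=\frac{2m}{3}\,
\frac{T\,(\partial n/\partial T)_\mu}{1-2g\,(\partial n/\partial\mu)_T}.
\label{identity}
\end{equation}
This identity is exact within that theory. For $T\ll gn$, where $(\partial n/\partial T)_\mu=(\partial s/\partial\mu)_T\simeq-3s/2\mu$, it returns the phonon result $\rho_n=mTs/\mu$. For $T\gg gn$, where $n\simeq\mu/g-\zeta(3/2)/\lambda^3$, it returns $\rho_0$. Equations~(\ref{mu}), (\ref{abel}), (\ref{identity}) and (\ref{quartic}) then express $c_1$ and $c_2$ through $\Pi(N,T)$ and $g$, including the region $T\sim gn$ where the two modes exchange character.

In conclusion, the equilibrium isotherms that were used to define a global isothermal velocity also give the entropy and the adiabatic sound velocity of the normal gas. In the superfluid phase, within Landau's description, the entropy confines the normal density to an optimal universal interval. This fixes first sound to $11\%$ and bounds second sound from both sides without specifying the spectrum. The velocities are those of the hydrodynamic regime, and the fluctuation region just below $T_c$ remains outside the method.

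\begin{thebibliography}{99}
\bibitem{Tisza1938} L. Tisza, Nature \textbf{141}, 913 (1938).
\bibitem{Landau1941} L. D. Landau, J. Phys. USSR \textbf{5}, 71 (1941).
\bibitem{Andrews1997} M. R. Andrews \textit{et al.}, Phys. Rev. Lett. \textbf{79}, 553 (1997).
\bibitem{Meppelink2009} R. Meppelink, S. B. Koller, and P. van der Straten, Phys. Rev. A \textbf{80}, 043605 (2009).
\bibitem{Sidorenkov2013} L. A. Sidorenkov \textit{et al.}, Nature \textbf{498}, 78 (2013).
\bibitem{Hoffmann2021} D. K. Hoffmann \textit{et al.}, Nat. Commun. \textbf{12}, 7074 (2021).
\bibitem{Christodoulou2021} P. Christodoulou \textit{et al.}, Nature \textbf{594}, 191 (2021).
\bibitem{Hilker2022} T. A. Hilker, L. H. Dogra, C. Eigen, J. A. P. Glidden, R. P. Smith, and Z. Hadzibabic, Phys. Rev. Lett. \textbf{128}, 223601 (2022).
\bibitem{Fritsch2018} A. R. Fritsch, P. E. S. Tavares, F. A. J. Vivanco, G. D. Telles, V. S. Bagnato, and E. A. L. Henn, arXiv:1606.06410.
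\bibitem{RomeroRochin2005} V. Romero-Roch\'{\i}n, Phys. Rev. Lett. \textbf{94}, 130601 (2005).
\bibitem{Ho2010} T.-L. Ho and Q. Zhou, Nat. Phys. \textbf{6}, 131 (2010).
\bibitem{LeeYang1959} T. D. Lee and C. N. Yang, Phys. Rev. \textbf{113}, 1406 (1959).
\bibitem{Verney2015} L. Verney, L. Pitaevskii, and S. Stringari, EPL \textbf{111}, 40005 (2015).
\bibitem{Andreev2003} A. F. Andreev and L. A. Melnikovsky, arXiv:cond-mat/0304019.
\bibitem{Leggett1970} A. J. Leggett, Phys. Rev. Lett. \textbf{25}, 1543 (1970).
\bibitem{Tisza1947} L. Tisza, Phys. Rev. \textbf{72}, 838 (1947).
\bibitem{Pitaevskii2015} L. Pitaevskii and S. Stringari, \textit{Second sound in ultracold atomic gases}, arXiv:1510.01306.
\bibitem{Bendt1959} P. J. Bendt, R. D. Cowan, and J. L. Yarnell, Phys. Rev. \textbf{113}, 1386 (1959).
\bibitem{Capogrosso2010} B. Capogrosso-Sansone, S. Giorgini, S. Pilati, L. Pollet, N. Prokof'ev, B. Svistunov, and M. Troyer, New J. Phys. \textbf{12}, 043010 (2010).
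\bibitem{ReyesAyala2016} I. Reyes-Ayala, F. J. Poveda-Cuevas, J. A. Seman, and V. Romero-Roch\'{\i}n, arXiv:1607.02389.
\bibitem{LiebLoss} E. H. Lieb and M. Loss, \textit{Analysis}, 2nd ed. (American Mathematical Society, Providence, 2001), Theorem 1.14.
\bibitem{Lifshitz1954} I. M. Lifshitz, Zh. Eksp. Teor. Fiz. \textbf{26}, 551 (1954).
\bibitem{Chen1990} N.-X. Chen, Phys. Rev. Lett. \textbf{64}, 1193 (1990).
\end{thebibliography}

\end{document}
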